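\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{conjecture}{Conjecture}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\case}[2]{\bigskip\noindent\underline{\textbf{Case #1} (#2)}\par\nopagebreak\medskip}

\title{Tur\'an's sensitivity conjecture for min-term graph properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all large $n$, we show that every non-trivial min-term property of $n$-vertex graphs has sensitivity at least $n-1$, as conjectured by Karpas. Equality holds only for having an isolated vertex and for having a vertex of degree $n-1$. Every other such property has sensitivity at least $(1+\varepsilon)n$, where $\varepsilon>0$ is an absolute constant.
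\end{abstract}

\section{Introduction}

The \textit{sensitivity} $s(f)$ of a boolean function is the largest number of single-bit changes that alter its value at one input. It first arose in lower bounds for parallel computation \cite{CDR}. By Huang's theorem \cite{Huang}, it is polynomially related to degree, block sensitivity and decision tree complexity.

A basic question is how much sensitivity is forced by symmetry. A non-constant \textit{monotone} function of $N$ variables that is invariant under a transitive group has sensitivity at least $\sqrt N$. Without monotonicity this fails. Chakraborty \cite{Chakraborty} found a cyclically invariant function of sensitivity $\Theta(N^{1/3})$. Li and Sun \cite{Li} found $k$-uniform hypergraph properties on $n$ vertices of sensitivity $O(n^{\lceil k/3\rceil})$, refuting a conjecture of Babai. All of these examples are \textit{min-term} functions: they test whether the input contains a copy of one fixed partial assignment. For more on this class and related ones, see \cite{Chaubal,Drucker}.

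For graphs, Tur\'an predicted that nothing beats the property of having an isolated vertex.

\begin{conjecture}\cite{Turan}\label{conj:turan}
Every non-trivial property $f$ of $n$-vertex graphs satisfies $s(f)\ge n-1$.
\end{conjecture}

Wegener \cite{Wegener} settled the monotone case. For arbitrary properties, the bounds $\lfloor n/4\rfloor$, $6n/17$ and (for large $n$) $\lfloor n/2\rfloor$ are due to Tur\'an \cite{Turan}, Sun \cite{Sun} and Karpas \cite{Karpas}. Huang's inequality $s(f)\ge\sqrt{\deg f}$ cannot close the gap, since its right side is below $n/\sqrt2$.

In view of the examples above, min-term properties are the first place to look for a counterexample. Karpas posed this case as a separate problem.

\begin{conjecture}\cite{Karpas}\label{conj:karpas}
Every non-trivial min-term property $f$ of $n$-vertex graphs satisfies $s(f)\ge n-1$.
\end{conjecture}

We know of no published bound for this class beyond the general one. We prove Conjecture~\ref{conj:karpas} for all large $n$, identify the extremal properties, and show that a linear gap separates them from all others. Conjecture~\ref{conj:turan} itself remains open.

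\begin{theorem}\label{thm:main}
There are constants $\varepsilon>0$ and $n_0$ such that every non-trivial min-term property $f$ of graphs on $n\ge n_0$ vertices satisfies
\[ s(f)\ge n-1. \]
Moreover, $s(f)\ge(1+\varepsilon)n$ unless $f$ is ``some vertex has degree $0$'' or ``some vertex has degree $n-1$''.
\end{theorem}

The proof follows Chakraborty \cite{Chakraborty} in starting from a graph without the property and adding edges until no more can be added. He aims at disjoint copies of the partial assignment, and gains one sensitive pair from each. We build starting graphs with so many completions that blocking all of them is too expensive. This succeeds except for a few rigid shapes of the partial assignment, which we classify and treat directly.

Section 2 contains the definitions, Section 3 the proof of Theorem~\ref{thm:main}, and Section 4 some remaining questions.

\section{Preliminaries and Definitions}

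\subsection{Standard Definitions}

A graph has vertex set $[n]$ and is identified with its set of edges. We write $N_G(v)$ for the neighbourhood of $v$ in $G$, and $N_G(X)=\bigcup_{v\in X}N_G(v)$. For disjoint sets $X,Y$ of vertices, $X\times Y$ is the set of unordered pairs with one end in each.

\begin{definition}
A \textit{graph property} is a $\{0,1\}$-valued function $f$ on graphs that is invariant under permutations of $[n]$. It is \textit{non-trivial} if it is not constant. A pair of vertices is \textit{sensitive} at $G$ if switching it between edge and non-edge changes $f(G)$. The \textit{sensitivity} $s(f)$ is the maximum over $G$ of the number of sensitive pairs.
\end{definition}

\begin{definition}
A \textit{pattern} is a pair $P=(R,B)$ of edge-disjoint graphs. The pairs in $R$ are \textit{red}, those in $B$ are \textit{blue}, and the rest are \textit{uncoloured}. A permutation $\pi$ of $[n]$ \textit{embeds} $P$ in $G$ if $\pi R\subseteq G$ and $\pi B\cap G=\emptyset$. If such a $\pi$ exists, $G$ \textit{contains} $P$. A \textit{min-term graph property} is one of the form ``$G$ contains $P$'', and is denoted $f_P$.
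\end{definition}

The pattern may depend on $n$ and may involve every vertex. Exchanging the colours amounts to complementing the input, so it does not change $s(f_P)$.

\subsection{Non-standard Definitions and Notations}

Neighbours and degrees in a pattern refer to $R\cup B$, unless a colour is named. A \textit{full star} is a pattern consisting of all $n-1$ pairs at one vertex, in a single colour. Full stars define the two exceptional properties of Theorem~\ref{thm:main}.

\begin{definition}
A \textit{literal} is a pair $\ell=(u,c)$ with $u\in\mathbb N$ and $c\in\{\red,\blue\}$. The literal with the same vertex and the other colour is $\bar\ell$. The \textit{type} of a vertex $v$ in a pattern is the set of literals $(u,c)$ such that $\{u,v\}$ has colour $c$.
\end{definition}

\begin{definition}
Consider a sequence of patterns with $n\to\infty$, each with its vertices numbered by non-increasing degree. The sequence is \textit{convergent} if, for every finite set $\tau$ of literals, the proportion of vertices of type $\tau$ tends to a limit $\mu(\tau)$. We then put
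\[ \cT=\{\tau:\mu(\tau)>0\},\qquad \mu(\ell)=\sum_{\tau\ni\ell}\mu(\tau), \]
and call $\mu(\ell)$ the \textit{mass} of $\ell$.
\end{definition}

There are countably many sets $\tau$, so after renumbering, every sequence with $n\to\infty$ has a convergent subsequence. Always $\sum_\tau\mu(\tau)\le1$. The inequality can be strict: for perfect matchings the sum is $0$.

\begin{definition}
A literal $\ell$ is \textit{top} if its mass is positive and is largest among the literals of its colour. It is \textit{flexible} if there are $\tau,\tau'\in\cT$ with $\ell\in\tau\setminus\tau'$, such that no $g\in\tau\setminus\{\ell\}$ has $\bar g\in\tau'$.
\end{definition}

\section{Proof of Main Theorem}

We need three short lemmas. The first two are taken from the proofs in \cite[Section 4]{Chakraborty}.

\begin{lemma}\label{lem:size}
If $P=(R,B)$, then $s(f_P)\ge\max(|R|,|B|)$.
\end{lemma}
\begin{proof}
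The graph $R$ contains $P$, and no graph with fewer edges does. So all its edges are sensitive. For $B$, exchange the colours.
\end{proof}

\begin{lemma}\label{lem:push}
Let $f(G_0)=0$ and let $Q$ be a set of pairs. There is a graph $G$ with $G_0\subseteq G\subseteq G_0\cup Q$, $f(G)=0$ and $|Q\setminus G|\le s(f)$.
\end{lemma}
\begin{proof}
Take a maximal graph in this range with $f(G)=0$. Every pair of $Q\setminus G$ is sensitive at $G$.
\end{proof}

The third lemma lets all spare vertices imitate one vertex, an idea also used in \cite{Sun,Karpas}.

\begin{lemma}\label{lem:small}
Let $P$ be a pattern with $m$ non-isolated vertices. Let $f$ be a graph property that is not identically $1$, but equals $1$ on every graph containing $P$. Then $s(f)\ge2(n-2m)$.
\end{lemma}
\begin{proof}
Let the non-isolated vertices be $1,\dots,m$, and let $F_i$ be the subgraph of $R$ induced on $[i]$. Choose $0\le i,j\le m$, with $i+j$ maximal, such that some graph in $f^{-1}(0)$ has induced copies of $F_i$ and $F_j$ on disjoint sets $A_1$ and $A_2$. Then $i,j<m$. Fix these two copies.

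For $z\notin A_1\cup A_2$, call a pair in $\{z\}\times A_1$ \textit{wrong} if it differs from what is needed for $z$ to serve as vertex $i+1$ of the first copy. Define wrong pairs in $\{z\}\times A_2$ likewise. By maximality, in any graph in $f^{-1}(0)$ with the two fixed copies, each $z$ has a wrong pair to $A_1$ and a wrong pair to $A_2$. In such a graph with the fewest wrong pairs, all wrong pairs are sensitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Full stars have sensitivity at least $n-1$ by Lemma~\ref{lem:size}. So if the theorem fails, there is a sequence of non-empty patterns $P=(R,B)$, none a full star, with $n\to\infty$, for which $f=f_P$ satisfies
\begin{equation}\label{eq:assume}
s(f)\le(1+o(1))n.
\end{equation}
We may assume that the sequence is convergent. We pass to further subsequences freely, and always take $n$ large. Lemma~\ref{lem:size} and the numbering of the vertices give
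\begin{equation}\label{eq:sparse}
|R|,|B|\le(1+o(1))n,\qquad \sum_v\deg(v)\le 6n,\qquad \deg(v)\le 6n/v .
\end{equation}
We reach a contradiction in each of five cases.

\case{1}{$\sum_\tau\mu(\tau)<1$}

Let $3\eta=1-\sum_\tau\mu(\tau)$. For fixed $k$, at most $(1-3\eta+o(1))n$ vertices have all their neighbours in $[k]$. Hence there is $k=k(n)\to\infty$ such that at least $2\eta n$ vertices have a neighbour outside $[k]$. By symmetry, assume that at least $\eta n$ vertices have a red neighbour outside $[k]$.

The matching number of $R$ may be assumed to be either $\Omega(n)$ or $o(n)$. For a large enough constant $d$, \eqref{eq:sparse} shows that the following set $S$ has size $\Omega(n)$.
\begin{enumerate}[(a)]
\item If $R$ has a matching of size $\Omega(n)$, let $S$ consist of the ends of those matching edges whose two ends have degree at most $d$.
\item Otherwise $R$ has a vertex cover $U$ of size $o(n)$. Let $S$ consist of the vertices outside $U$ that have degree at most $d$ and have a red neighbour outside $[k]$.
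\end{enumerate}

Label each vertex red, blue or white, uniformly and independently. Keep $v\in S$ if it is white and each neighbour $u$ is labelled with the colour of $\{u,v\}$. This has probability at least $3^{-d-1}$. So for some constant $\xi>0$ there is $X\subseteq S$, with $|X|\ge\xi n$, such that no pair inside $X$ is coloured and no vertex has both a red and a blue neighbour in $X$.

We have $\sum_{D\ge1}|\{v:\deg(v)>D\}|\le6n$, and the harmonic series diverges. Therefore, along a subsequence, there is a constant $D\ge d$ such that
\begin{equation}\label{eq:L}
L=\{v:\deg(v)>D\}\quad\text{satisfies}\quad D|L|\le\xi n/4.
\end{equation}
Put $N=N_R(X)$ and $Q=X\times N$. Let $R^-$ be $R$ without the edges that meet $X$. In the next claim, $X_0$ acts as an absorber, in the spirit of \cite{RRS}.

\begin{claim}\label{cl:hall}
Let $X_0\subseteq X$ and $R^-\subseteq G_0\subseteq R^-\cup Q$, where $G_0$ includes $X_0\times N$ and $X\times N_R(X_0)$. Suppose that each vertex of $N$ is either joined to all of $X$ in $G_0$, or has at most $\Delta$ red neighbours in $X$. If $f(G_0)=0$, then
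\[ \Delta\, s(f)\ge|X_0||X|/2. \]
\end{claim}
\begin{proof}
Take $G$ from Lemma~\ref{lem:push}. For $x,y\in X$, say that $y$ \textit{can replace} $x$ if $N_R(x)\subseteq N_G(y)$. This fails for at most $\Delta|Q\setminus G|\le\Delta s(f)$ ordered pairs.

Suppose a permutation $\pi$ of $X$ sends each $x$ to a vertex that can replace it, and extend $\pi$ by the identity. Then $\pi R\subseteq G$. Also $\pi B\cap G=\emptyset$, because blue neighbours of $X$ lie outside $X\cup N$. This contradicts $f(G)=0$.

By Hall's theorem there are thus $Y_1,Y_2\subseteq X$, with $|Y_1|+|Y_2|>|X|$, such that no vertex of $Y_1$ can replace a vertex of $Y_2$. A vertex of $X_0$ can replace, and be replaced by, every vertex of $X$. So $Y_1$ and $Y_2$ avoid $X_0$. It follows that both are larger than $|X_0|$, and one is larger than $|X|/2$.
\end{proof}

\noindent\textit{Subcase} (a). Take any $X_0\subseteq X$ of size $\lceil4D/\xi\rceil$, and let $J=L\cup X_0\cup N_R(X_0)$. Let $G_0$ consist of $R^-$ and all pairs of $Q$ that meet $J$.

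Let $R'$ be the set of red edges that avoid $L$. Each $x\in X$ lies on its own matching edge in $R'$, so $G_0$ has at most $|R'|-\xi n$ edges avoiding $J$. On the other hand, $R'$ has maximum degree at most $D$. So every copy of $R'$ has at least
\[ |R'|-D|J|\ge|R'|-\xi n/4-O(1) \]
edges avoiding $J$. Hence $f(G_0)=0$. Claim~\ref{cl:hall} with $\Delta=D$ gives $s(f)\ge2n$, contradicting \eqref{eq:assume}.

\medskip
\noindent\textit{Subcase} (b). Here $N\subseteq U$. Let $V_0=[n]\setminus(U\cup L)$, so that $X\subseteq V_0$. Put $\omega(u)=|N_R(u)\cap V_0|$, which is zero for $u\notin U$. List $U$ by non-increasing $\omega$, and let $J$ be the shortest initial segment for which
\[ X_0=\{x\in X:N_R(x)\subseteq J\} \]
has size at least $\xi n/(4D)$. By the choice of $S$, the set $J$ has a vertex outside $[k]$. So the last vertex of $J$, and all later vertices, have $\omega\le6n/k=o(n)$. In particular $|X_0|\le\xi n/(4D)+o(n)$.

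Let $G_0$ consist of $R^-$ and all pairs of $Q$ that meet $J\cup X_0$. To show that $f(G_0)=0$, define
\[ \Phi(G,J')=\sum_{v\in[n]}\min\big(D,|N_G(v)\setminus J'|\big),\qquad
W=\sum_{u\notin J}\omega(u)=\sum_{v\in V_0}|N_R(v)\setminus J|. \]
If $|J'|=|J|$, then $\Phi(R,J')\ge\sum_{u\notin J'}\omega(u)\ge W$. So $\pi R\subseteq G_0$ would imply
\[ \Phi(G_0,J)\ge\Phi(R,\pi^{-1}J)\ge W. \]
However, the vertices of $V_0\setminus X$ have the same neighbours in $G_0$ as in $R$. Those of $X\setminus X_0$ have a neighbour outside $J$ in $R$, and none in $G_0$. Every other vertex contributes at most $D$. By \eqref{eq:L},
\[ \Phi(G_0,J)\le W-|X\setminus X_0|+D\big(|X_0|+|L|+|U|\big)\le W-\xi n/4+o(n). \]
Thus $f(G_0)=0$. Claim~\ref{cl:hall} with $\Delta=6n/k$ gives $s(f)=\Omega(kn)$, contradicting \eqref{eq:assume}.

\bigskip
\textbf{In all remaining cases we assume that $\sum_\tau\mu(\tau)=1$.} We first record what this implies.

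\begin{claim}\label{cl:facts}
\leavevmode
\begin{enumerate}[(i)]
\item For each literal $\ell=(u,c)$, the vertex $u$ has $(\mu(\ell)+o(1))n$ neighbours in colour $c$. For fixed $u,v$, the ratio $|N_R(u)\triangle N_R(v)|/n$ converges.
\item The masses of the literals of one colour sum to at most $1$. Consequently, if all types in $\cT$ have at least two elements, then all have exactly two.
\item If some literal of colour $c$ has positive mass, then the top literals of that colour have a finite, non-empty set $T$ of vertices. If $a$ is their mass, there is a constant $0<\kappa\le a$ such that every vertex outside $T$ has at most $(a-\kappa+o(1))n$ neighbours in colour $c$.
\item Some set $H$ of $o(n)$ vertices meets every coloured pair and contains all vertices up to $\sqrt n$.
\end{enumerate}
\end{claim}
\begin{proof}
For any $\delta>0$, finitely many types account for all but $\delta n$ vertices. This gives (i). It also gives (iv): take the vertices up to $\sqrt n$, together with all vertices that have a neighbour above $\sqrt n$.

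For fixed $k$, the red degrees of $1,\dots,k$ sum to at most $|R|+k^2$, and similarly for blue. With (i) and \eqref{eq:sparse}, this proves the first part of (ii). Hence $\sum_\tau\mu(\tau)|\tau|\le2$, which gives the second part. Finally, (iii) follows from (i), (ii) and $\deg(v)\le6n/v$.
\end{proof}

\case{2}{$\cT=\{\emptyset\}$}

Only $o(n)$ vertices are non-isolated, so Lemma~\ref{lem:small} gives $s(f)\ge(2-o(1))n$.

\case{3}{some literal has mass $1$}

By symmetry the literal is $(w,\red)$. Let $r=|N_R(w)|=n-o(n)$. By \eqref{eq:sparse}, only $o(n)$ red edges avoid $w$.

\medskip
\noindent\textit{Subcase} (a): \textit{some blue literal has positive mass.} Take $a,T,\kappa$ from Claim~\ref{cl:facts}(iii) for the colour blue, and note that $w\notin T$. Fix a graph $Z$ with all degrees $(\kappa/2+o(1))n$. Define $G$ by making red pairs edges and blue pairs non-edges. An uncoloured pair is a non-edge exactly when it contains $w$, or lies in $Z$ and avoids $T$. Then $f(G)=1$.

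In $G$, every vertex other than $w$ has at least $(\kappa/2-o(1))n$ non-neighbours. Every vertex outside $T$ has at most $(a-\kappa/2+o(1))n$. So even after one pair is switched, any embedding of $P$ must fix $w$ and map $T$ onto $T$. Such an embedding needs $r$ edges at $w$. It also needs as many non-edges in $T\times([n]\setminus(T\cup\{w\}))$ as there are blue pairs in that set. The graph $G$ meets both requirements with equality. Therefore all these edges and non-edges are sensitive, and $s(f)\ge(1+a-o(1))n$.

\medskip
If Subcase (a) does not apply, then all but $o(n)$ vertices have type $\{(w,\red)\}$. Call them \textit{leaves}.

\medskip
\noindent\textit{Subcase} (b): $r=n-1$. Let $f'$ be the property on $n-1$ vertices obtained from $f$ by joining $w$ to everything. It equals $1$ on every graph containing the pattern $P-w$, which has $o(n)$ non-isolated vertices. It is not identically $1$. Indeed, if $B\ne\emptyset$ then $f(K_n)=0$. If $B=\emptyset$ then $|R|\ge n$, since $P$ is not a full star, and so $f(K_{1,n-1})=0$. Lemma~\ref{lem:small} gives $s(f)\ge s(f')\ge(2-o(1))n$.

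\medskip
\noindent\textit{Subcase} (c): $r<n-1$. Let $M=[n]\setminus(N_R(w)\cup\{w\})$. Choose $z\in M$, a leaf $v$, and a set $Y$ of $\lfloor2n/3\rfloor$ other leaves. Form $G$ from $R$ as follows: delete $\{v,w\}$, join $v$ to $N_R(z)$, and join each $y\in Y$ to all other vertices outside $M\cup\{v\}$.

The vertices of $Y\cup\{w\}$ have degree $r-1$ in $G$, and the rest have degree at most $2n/3+o(n)$. So $f(G)=0$. For $y\in Y$, the transposition of $w$ and $y$ embeds $P$ in $G\cup\{\{y,v\}\}$. Indeed, the non-neighbours of $y$ in this graph are exactly $M$, and no coloured pair avoiding $w$ has been changed or moved. Since $N_G(v)=N_G(z)$, adding $\{y,z\}$ instead gives an isomorphic graph. Hence $s(f)\ge2|Y|=(4/3-o(1))n$.

\case{4}{$\cT=\{\{g,h\},\{\bar g,\bar h\}\}$ for two distinct literals $g,h$}

Let $w,x$ be the vertices of $g,h$. Both have red degree $\Omega(n)$, and all other vertices have degree $o(n)$. Given a graph, call $v\notin\{w,x\}$ \textit{good} if its number of neighbours in $\{w,x\}$ has the same parity as the number of red literals in $\{g,h\}$. Let $m$ be the number of vertices that are good in $R$ and have coloured pairs to both $w$ and $x$. Vertices of both types in $\cT$ qualify, so $m=n-o(n)$.

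Every other good vertex of $R$ has an uncoloured pair to $w$ or $x$. Add one such pair for each of them. The resulting graph $G$ contains $P$ and has exactly $m$ good vertices. Even after one pair is switched, the degrees force any embedding of $P$ to preserve $\{w,x\}$, and such an embedding needs $m$ good vertices. Thus both pairs from each good vertex to $\{w,x\}$ are sensitive, and $s(f)\ge(2-o(1))n$.

\case{5}{none of the above}

Now some literal has positive mass, and no literal has mass $1$. We will overlay many incomplete copies of $P$, each responsible for $\Omega(n)$ sensitive pairs. Claim~\ref{cl:flex} finds the part to leave out, and Claim~\ref{cl:phi} lets the copies coexist.

\begin{claim}\label{cl:flex}
Some top literal is flexible.
\end{claim}
\begin{proof}
Suppose not. Each top literal $\ell$ lies in some but not all types of $\cT$, and
\begin{equation}\label{eq:rigid}
\text{if $\tau,\tau'\in\cT$ and $\ell\in\tau\setminus\tau'$, then $\bar g\in\tau'$ for some $g\in\tau\setminus\{\ell\}$.}
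\end{equation}
In particular $\emptyset\notin\cT$, and both colours have top literals.

Suppose $\{h\}\in\cT$, and let $\ell$ be any top literal with the colour of $\bar h$. By \eqref{eq:rigid} with $\tau'=\{h\}$, we have $\ell\ne\bar h$, and every type containing $\ell$ contains $\bar h$. The second statement makes $\bar h$ top, and then the choice $\ell=\bar h$ contradicts the first. So by Claim~\ref{cl:facts}(ii), all types in $\cT$ have exactly two elements.

Fix a top literal $\ell$, and let $E=\{g:\{\ell,g\}\in\cT\}$. By \eqref{eq:rigid}, each type without $\ell$ contains $\bar g$ for every $g\in E$. Thus $1\le|E|\le2$.

If $E=\{g_1,g_2\}$, then $\cT=\{\{\ell,g_1\},\{\ell,g_2\},\{\bar g_1,\bar g_2\}\}$, and $\ell,g_1,g_2$ have three different vertices. The types $\{\ell,g_i\}$ and $\{\bar g_1,\bar g_2\}$ show that both $g_i$ and $\bar g_i$ are flexible. One of these four literals is top in the colour of $\bar\ell$, a contradiction.

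If $E=\{g\}$, then every type other than $\{\ell,g\}$ contains $\bar g$. As we are not in Case 4, one of them avoids $\bar\ell$, so $g$ is flexible. Also $\mu(g)=\mu(\ell)$ and $\mu(\bar g)=1-\mu(\ell)$. If $g$ has the colour of $\ell$, it is top. Otherwise $\bar g$ has the colour of $\ell$, so $\mu(\ell)\ge1/2$. Then every literal other than $\ell$ and $g$ has mass at most $1/2$, and again $g$ is top. This is a contradiction.
\end{proof}

The next argument is a two-coloured version of an exchange familiar from graph packing \cite{Sauer}.

\begin{claim}\label{cl:phi}
There is a map $\phi:\mathbb N\to\cT$, taking at most two values, such that no $u,v$ satisfy both $(u,\red)\in\phi(v)$ and $(v,\blue)\in\phi(u)$.
\end{claim}
\begin{proof}
If some type in $\cT$ misses a colour, let $\phi$ be constantly that type. Otherwise, by Claim~\ref{cl:facts}(ii), each type consists of one red and one blue literal. So $\cT$ is a bipartite graph on the literals. It is not a star, since no literal has mass $1$. It therefore has two disjoint edges $\tau_i=\{(x_i,\red),(y_i,\blue)\}$, $i=1,2$.

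Set $\phi(x_i)=\tau_i$, $\phi(y_i)=\tau_{3-i}$, and $\phi=\tau_1$ elsewhere. This is well defined, as $x_1\ne x_2$, $y_1\ne y_2$ and $x_i\ne y_i$. If $(u,\red)\in\phi(v)=\tau_i$, then $u=x_i$ and $\phi(u)=\tau_i$. Now $(v,\blue)\in\phi(u)$ would give $v=y_i$ and $\phi(v)=\tau_{3-i}$, which is impossible.
\end{proof}

By symmetry, let the flexible top literal be $\ell=(w,\red)$, with witnesses $\tau,\tau'$. Take $a,T,\kappa$ from Claim~\ref{cl:facts}(iii) for the colour red, so that $w\in T$ and $0<a<1$. By Claim~\ref{cl:facts}(i), we may decrease $\kappa$ so that
\begin{equation}\label{eq:gap}
\text{for $t,t'\in T$, \ $|N_R(t)\triangle N_R(t')|$ is either $o(n)$ or at least $\kappa n$.}
\end{equation}
Take $H$ from Claim~\ref{cl:facts}(iv), and put
\[ \lambda=\kappa a(1-a),\qquad\beta=\lambda/10,\qquad K=\lceil2/\beta\rceil,\qquad b=\lceil\beta n\rceil. \]

\medskip
\noindent\textit{The incomplete pattern.} Outside $H$, choose a set $X$ of $b$ vertices of type $\tau$ and a set $X'$ of $b$ vertices of type $\tau'$. Form $P^*=(R^*,B^*)$ from $P$ by giving every vertex of $X\cup X'$ the type $(\tau\cup\tau')\setminus\{\ell,\bar\ell\}$. By flexibility, no pair receives both colours. The set $H$ still meets every coloured pair. We have
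\begin{equation}\label{eq:complete}
\text{if $\pi$ embeds $P^*$ in $G$ and $|N_G(\pi w)\cap\pi(X\cup X')|=b$, then $f(G)=1$.}
\end{equation}
Indeed, we may rearrange $\pi$ on $X\cup X'$ so that $X$ goes to the neighbours of $\pi w$. The result embeds $P$.

\medskip
\noindent\textit{The $K$ copies.} Enlarge $H$ to a set $H^+$ by adding $K|H|$ vertices of each type in the range of $\phi$, all from outside $H\cup X\cup X'$. Then $|H^+|=o(n)$. Choose disjoint sets $H_1,\dots,H_K\subseteq H^+$ and bijections $\pi_i:H\to H_i$. Extend each $\pi_i$ to a permutation of $H^+$ so that
\begin{equation}\label{eq:station}
\text{for $j\ne i$ and $v\in H$, the vertex $\pi_i^{-1}\pi_j(v)\notin H$ has type $\phi(v)$.}
\end{equation}
Next choose a uniformly random set $Y$ of $\lfloor\kappa n/2\rfloor$ vertices outside $H^+$. Let $\pi_1,\dots,\pi_K$ act on $Y$ as independent uniformly random permutations, and let them fix the remaining vertices. By concentration of the hypergeometric distribution, with probability tending to $1$,
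\begin{equation}\label{eq:apart}
|\pi_iN_R(u)\,\triangle\,\pi_jN_R(u)|=2a(1-a)|Y|+o(n)=(\lambda+o(1))n
\end{equation}
for all $u\in T$ and $i\ne j$. Fix such an outcome, and define
\[ G_0=\bigcup_{i=1}^K\pi_iR^*,\qquad Q_i=\{\pi_iw\}\times\pi_i(X\cup X'). \]

A pair coloured in both $\pi_iP^*$ and $\pi_jP^*$, with $i\ne j$, meets both $H_i$ and $H_j$. So it equals $\{\pi_iu,\pi_jv\}$ for some $u,v\in H$. If it were red in the first copy and blue in the second, \eqref{eq:station} would give $(u,\red)\in\phi(v)$ and $(v,\blue)\in\phi(u)$, against Claim~\ref{cl:phi}. The pairs of $Q_i$ join $H_i$ to vertices outside $H^+$. Hence the sets $Q_i$ are disjoint, and are uncoloured in all $K$ copies. It follows that every $\pi_i$ embeds $P^*$ in every graph $G$ with
\begin{equation}\label{eq:range}
G_0\subseteq G\subseteq G_0\cup Q_1\cup\dots\cup Q_K.
\end{equation}

It remains to check that the copies do not combine into a copy of $P$. This is the purpose of \eqref{eq:apart}.

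\begin{claim}\label{cl:zero}
$f(G_0)=0$.
\end{claim}
\begin{proof}
The graph $\pi_iR^*$ has at most $|H|=o(n)$ edges at each vertex outside $H_i$. So in $G_0$:
\begin{itemize}
\item a vertex outside $H_1\cup\dots\cup H_K$ has degree $o(n)$;
\item each $\pi_iw$ has degree $(a-\beta+o(1))n$;
\item for $u\in H\setminus\{w\}$, the neighbourhood of $\pi_iu$ consists of $\pi_iN_R(u)$ and at most $(\beta+o(1))n$ further vertices.
\end{itemize}
Suppose $\sigma R\subseteq G_0$ for a permutation $\sigma$. The vertices of $T$ have red degree $(a+o(1))n$, and $\beta<\kappa$. So $\sigma$ sends each of them to some $\pi_iu$ with $u\in T\setminus\{w\}$. If $T=\{w\}$, this is already impossible. Otherwise, by the pigeonhole principle, there are $t,t'\in T$ with $\sigma t=\pi_iu$ and $\sigma t'=\pi_ju$, for the same $u$ and with $i\ne j$.

The sets $\sigma N_R(t)$ and $\pi_iN_R(u)$ have size $(a+o(1))n$. Both lie in $N_{G_0}(\pi_iu)$, which has size at most $(a+\beta+o(1))n$. So their symmetric difference has size at most $(2\beta+o(1))n$. The same holds for $\sigma N_R(t')$ and $\pi_jN_R(u)$. By \eqref{eq:apart},
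\[ (0.6\lambda-o(1))n\le|N_R(t)\triangle N_R(t')|\le(1.4\lambda+o(1))n. \]
Since $0<\lambda\le\kappa/4$, this contradicts \eqref{eq:gap}.
\end{proof}

By Claim~\ref{cl:zero}, we can choose a maximal graph $G$ in the range \eqref{eq:range} subject to $f(G)=0$ and $|G\cap Q_i|\le b$ for all $i$. By \eqref{eq:complete}, in fact $|G\cap Q_i|<b$ for all $i$. Maximality then makes every pair of every $Q_i\setminus G$ sensitive. As $|Q_i|=2b$, we get $s(f)\ge Kb\ge2n$.

\medskip
Every case contradicts \eqref{eq:assume}, and the theorem follows.
\end{proof}

\section{Concluding Remarks}

The proof uses compactness, and we have not computed $\varepsilon$ or $n_0$. In particular, it does not decide Conjecture~\ref{conj:karpas} for small $n$.

The constant $\varepsilon$ cannot exceed $1$. The property ``some vertex has degree at least $n-2$'' is min-term, with a pattern of $n-2$ pairs. In a graph without this property, every sensitive pair is one of the two non-edges at a vertex of degree $n-3$. So its sensitivity is at most $2n$. We do not know whether $(1+\varepsilon)n$ in Theorem~\ref{thm:main} can be replaced by $(2-o(1))n$.

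Finally, Theorem~\ref{thm:main} shows that min-term constructions, which beat the monotone bound for cyclic functions and for hypergraphs, cannot do so for large graphs. The min-term hypothesis enters the proof in two ways. Every completion of a copy of $P$ has value $1$, and every graph with no copy of $R$ has value $0$. For a general property neither fact is available, and extending this approach to Conjecture~\ref{conj:turan} would require a substitute for both.

\begin{thebibliography}{99}

\bibitem{Chakraborty} S. Chakraborty, On the sensitivity of cyclically-invariant Boolean functions, \textit{Discrete Math. Theor. Comput. Sci.} 13(4) (2011), 51--60; arXiv:cs/0501026.

\bibitem{Chaubal} S. Chaubal and A. G\'al, Tight bounds on sensitivity and block sensitivity of some classes of transitive functions, \textit{Theoret. Comput. Sci.} 946 (2023), 113687.

\bibitem{CDR} S. Cook, C. Dwork and R. Reischuk, Upper and lower time bounds for parallel random access machines without simultaneous writes, \textit{SIAM J. Comput.} 15 (1986), 87--97.

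\bibitem{Drucker} A. Drucker, Block sensitivity of minterm-transitive functions, \textit{Theoret. Comput. Sci.} 412 (2011), 5796--5801.

\bibitem{Huang} H. Huang, Induced subgraphs of hypercubes and a proof of the Sensitivity Conjecture, \textit{Ann. of Math.} 190 (2019), 949--955.

\bibitem{Karpas} I. Karpas, Lower bounds for sensitivity of graph properties, arXiv:1609.05320 (2016).

\bibitem{Li} Q. Li and X. Sun, On the sensitivity complexity of $k$-uniform hypergraph properties, arXiv:1608.06724 (2016).

\bibitem{RRS} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, \textit{Combin. Probab. Comput.} 15 (2006), 229--251.

\bibitem{Sauer} N. Sauer and J. Spencer, Edge disjoint placement of graphs, \textit{J. Combin. Theory Ser. B} 25 (1978), 295--302.

\bibitem{Sun} X. Sun, An improved lower bound on the sensitivity complexity of graph properties, \textit{Theoret. Comput. Sci.} 412 (2011), 3524--3529.

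\bibitem{Turan} G. Tur\'an, The critical complexity of graph properties, \textit{Inform. Process. Lett.} 18 (1984), 151--153.

\bibitem{Wegener} I. Wegener, The critical complexity of all (monotone) Boolean functions and monotone graph properties, \textit{Inform. and Control} 67 (1985), 212--222.

\end{thebibliography}

\end{document}
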